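\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{qstIntro}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\baselineskip=17pt

\title[Random Cayley graphs of Hall's group]
{An elementary construction of the random graph on Hall's universal group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sklinos and Song proved that, for $m\geq 7$, the elements of order $m$ in Hall's universal group $\Ha$ define a Cayley graph isomorphic to the random graph. Their argument rests on small cancellation theory and on Agol's theorem. We give a short proof that uses only explicit permutations of finite sets and a wreath product, and that works for all $m\geq 5$.

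A separate argument shows that the statement fails for $m=4$. Thus $5$ is the least possible order.
\end{abstract}

\maketitle

\section{Introduction}

Hall's universal group $\Ha$ and the random graph are the Fra\"{i}ss\'e limits of the finite groups and of the finite graphs. Each is characterized by an extension property, so a comparison between them is at bottom a problem about finite structures. Write $\Ha_m$ for the set of elements of $\Ha$ whose order is exactly $m$.

\begin{qstIntro}
For which $m$ is $\Cay(\Ha,\Ha_m)$ isomorphic to the random graph?
\end{qstIntro}

Sklinos and Song \cite{SS} showed that every $m\geq 7$ has this property and that $2$ and $3$ do not, and they asked for the least such $m$. They reduce the problem to that of enlarging a finite group $F$ to a finite group containing an element $x$ for which the orders of the elements of $Fx$ are under control. To solve it, they adjoin $x$ in a small cancellation quotient of a free product, and return to a finite group by the residual finiteness theorem of Martin and Steenbock \cite{MS}. That theorem depends on cubulation and on the work of Agol \cite{Agol}.

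We keep the reduction, but write down the finite group directly. No small cancellation theory, residual finiteness or geometry is needed, and all values of $m$ are treated at once.

\begin{thmIntro}\label{thm:main}
If $m\geq 5$, then $\Cay(\Ha,\Ha_m)$ is isomorphic to the random graph.
\end{thmIntro}

The proof has two steps. We first show that an arbitrary map $f\colon F\to\Ha$ can be written as
\[
f(u)=\phi_1(u)\phi_2(u)\phi_3(u)\phi_4(u)\phi_5(u)\,c,
\]
with embeddings $\phi_i\colon F\to\Ha$ and a constant $c$. This comes from two identities between permutations, which supply three factors and two factors respectively. We then place the five embeddings in different coordinates of a wreath product with $C_m$, and take for $x$ the cyclic shift, corrected by $c$. The element $ux$ then has order $m\cdot\ord f(u)$.

Several of the ideas have a history. The use of the cyclic shift comes from the work of Baumslag \cite{Bau} and Levin \cite{Lev} on equations over groups. Interpolation of arbitrary maps by words with constants goes back to Maurer and Rhodes \cite{MR}, and Hodges \cite{Hod} used interpolation in $\Ha$; what we need is a positive word of bounded length. Lemma~\ref{lem:three} cancels the unknown contents of an auxiliary coordinate by a commutator, as in the register programs of Ben-Or and Cleve \cite{BC}; see also \cite{BCKLS}. Cutting a relation into two parts, and matching the finite groups that they generate, was suggested by Wise's treatment of polygons of finite groups \cite{Wis}. We use no theorem from any of these papers.

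The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}. The last section, which is independent of it, shows that the bound is sharp.

\begin{thmIntro}\label{thm:four}
The graph $\Cay(\Ha,\Ha_4)$ is not isomorphic to the random graph.
\end{thmIntro}

Together with the cases $m=2,3$ of \cite[Facts~3.5 and~3.6]{SS}, the two theorems answer the question: the admissible orders are exactly the integers $m\geq 5$.

\section{Preliminaries}

Permutations act on the left and are composed from right to left.

\subsection{Hall's group and the random graph}

\begin{thm}[Hall {\cite{Hal}}]
The group $\Ha$ is countable and locally finite, it contains a copy of each finite group, and any isomorphism between two of its finite subgroups is induced by a conjugation.
\end{thm}

\begin{cor}\label{cor:ext}
If $F\leq\Ha$ is finite and $\phi$ embeds $F$ in a finite group $E$, then there is an embedding $\iota\colon E\to\Ha$ with $\iota(\phi(u))=u$ for all $u\in F$.
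\end{cor}

\begin{proof}
Embed $E$ in $\Ha$ in any way, and compose with a suitable conjugation.
\end{proof}

Two vertices $u,x\in\Ha$ of $\Cay(\Ha,\Ha_m)$ are adjacent when $u^{-1}x$ has order $m$. We use the usual description of the random graph.

\begin{fact}[see {\cite{Cam}}]\label{fact:rado}
A countable graph is isomorphic to the random graph if and only if, for all disjoint finite sets $U,V$ of vertices, some vertex outside $U\cup V$ is adjacent to all of $U$ and to none of $V$.
\end{fact}

\subsection{Wreath products}

For a finite group $E$, let $E\wr C_m=E^m\rtimes\langle\sigma\rangle$, where $\sigma$ has order $m$ and $\sigma(e_1,\ldots,e_m)\sigma^{-1}=(e_2,\ldots,e_m,e_1)$.

\begin{lemma}\label{lem:wreath}
The element $(e_1,\ldots,e_m)\sigma$ has order $m\cdot\ord(e_1\cdots e_m)$.
\end{lemma}

\begin{proof}
It maps onto a generator of $C_m$, so its order is a multiple of $m$. Its $m$th power lies in $E^m$ and has $k$th coordinate $e_k\cdots e_me_1\cdots e_{k-1}$, which is conjugate to $e_1\cdots e_m$.
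\end{proof}

\section{Cayley graphs for orders at least five}\label{sec:main}

In this section $F$ is a finite group. We factor arbitrary maps on $F$ into embeddings, and then deduce Theorem~\ref{thm:main}.

\begin{defn}
A map $w$ from $F$ to a group $E$ is a \emph{$k$-fold product in $E$} if there are embeddings $\phi_1,\ldots,\phi_k\colon F\to E$ and an element $c\in E$ such that
\[
w(u)=\phi_1(u)\cdots\phi_k(u)\,c\qquad(u\in F).
\]
\end{defn}

Constants may also be inserted before or between the factors, since they can be moved to the right at the cost of conjugating the $\phi_i$. In particular, a $k$-fold product times an $l$-fold product is a $(k+l)$-fold product.

\begin{lemma}\label{lem:three}
Let $\pi\colon Q\to F$ be a homomorphism of finite groups, and let $w\colon F\to Q$ be any map with $\pi(w(u))=u$ for all $u$. Then $w$ is a $3$-fold product in a finite overgroup of $Q$.
\end{lemma}

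\begin{proof}
Let $Q^{F\times F}$ be the group of maps $F\times F\to Q$ under pointwise multiplication, and put $\Omega=F^3\times Q^{F\times F}\times Q$. We write its points as $(g,\alpha,y)$, where $g=(g_1,g_2,g_3)$. We regard $Q$ as a subgroup of $\Sym(\Omega)$ through the faithful action
\[
q\cdot(g,\alpha,y)=\bigl(\pi(q)g_1,\pi(q)g_2,\pi(q)g_3,\ \alpha,\ qy\bigr).
\]
For $k=1,2,3$, let $\lambda_k(u)$ replace $g_k$ by $ug_k$ and change nothing else. Each $\lambda_k$ is an embedding of $F$ in $\Sym(\Omega)$. Put
\[
I(g)=(g_1^{-1}g_2,\ g_3),\qquad J(g)=(g_1,\ g_2^{-1}g_3).
\]
For $j=(j_1,j_2)\in F\times F$, define $\kappa_j\in Q^{F\times F}$ by $\kappa_j(i_1,i_2)=w(j_1i_1j_2i_2^{-1})$. Finally, define two permutations of $\Omega$ by
\[
a(g,\alpha,y)=\bigl(g,\ \alpha,\ \alpha(I(g))\,y\bigr),\qquad
b(g,\alpha,y)=\bigl(g,\ \kappa_{J(g)}\,\alpha,\ y\bigr).
\]
It suffices to prove that
\begin{equation}\label{eq:three}
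w(u)=b^{-1}\,\lambda_3(u)\,a\,\lambda_2(u)\,b\,\lambda_1(u)\,a^{-1}
\qquad(u\in F).
\end{equation}

Fix $u$ and a point $(g,\alpha,y)$, and set
\begin{align*}
i&=(g_1^{-1}g_2,\ g_3)=I(g_1,g_2,g_3)=I(ug_1,ug_2,g_3),\\
j&=(ug_1,\ g_2^{-1}g_3)=J(ug_1,g_2,g_3)=J(ug_1,ug_2,ug_3).
\end{align*}
The right side of \eqref{eq:three} moves our point as follows:
\[
\begin{array}{rcl}
(g_1,g_2,g_3,\ \alpha,\ y)
&\xrightarrow{\ a^{-1}\ }&(g_1,g_2,g_3,\ \alpha,\ \alpha(i)^{-1}y)\\[2pt]
&\xrightarrow{\ b\lambda_1(u)\ }&(ug_1,g_2,g_3,\ \kappa_j\alpha,\ \alpha(i)^{-1}y)\\[2pt]
&\xrightarrow{\ a\lambda_2(u)\ }&(ug_1,ug_2,g_3,\ \kappa_j\alpha,\ \kappa_j(i)\,y)\\[2pt]
&\xrightarrow{\ b^{-1}\lambda_3(u)\ }&(ug_1,ug_2,ug_3,\ \alpha,\ \kappa_j(i)\,y).
\end{array}
\]
Now $\kappa_j(i)=w(ug_1\cdot g_1^{-1}g_2\cdot g_2^{-1}g_3\cdot g_3^{-1})=w(u)$. Since $\pi(w(u))=u$, the last point is $w(u)\cdot(g,\alpha,y)$.
\end{proof}

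Two more factors remove the need for the homomorphism $\pi$.

\begin{thm}\label{thm:five}
Every map $f\colon F\to\Ha$ is a $5$-fold product in $\Ha$.
\end{thm}

\begin{proof}
Let $S=\Sym(F\times F)$. Define an embedding $\lambda\colon F\to S$ and an involution $\tau\in S$ by
\[
\lambda(u)(p,q)=(up,q),\qquad \tau(p,q)=(p^{-1},p^{-1}q).
\]
The $2$-fold product $r(u)=\lambda(u)\,\tau\,\lambda(u)$ acts on $\{1\}\times F$ by
\[
(1,q)\longmapsto(u,q)\longmapsto(u^{-1},u^{-1}q)\longmapsto(1,u^{-1}q).
\]
Hence the group $R=\langle r(u):u\in F\rangle$ acts on $\{1\}\times F$ by left translations. This gives a homomorphism $\rho\colon R\to F$ with $\rho(r(u))=u^{-1}$.

The group $G=\langle f(F)\rangle$ is finite. By Corollary~\ref{cor:ext}, we may regard $G\times S$ as a subgroup of $\Ha$ whose first factor is $G$. Put $Q=G\times R$, and let $\pi\colon Q\to F$ be trivial on $G$ and equal to $\rho$ on $R$. The map $w(u)=f(u)r(u)^{-1}$ takes values in $Q$ and satisfies $\pi(w(u))=u$. By Lemma~\ref{lem:three} and Corollary~\ref{cor:ext}, it is a $3$-fold product in $\Ha$. Therefore $f(u)=w(u)r(u)$ is a $5$-fold product in $\Ha$.
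\end{proof}

\begin{cor}\label{cor:orders}
Let $m\geq 5$, let $F\leq\Ha$ be finite, and choose a positive integer $n(u)$ for each $u\in F$. Then some $x\in\Ha$ satisfies $\ord(ux)=m\cdot n(u)$ for all $u\in F$.
\end{cor}

\begin{proof}
Choose $f(u)\in\Ha$ of order $n(u)$, and write $f(u)=\phi_1(u)\cdots\phi_5(u)c$ by Theorem~\ref{thm:five}. Let $E$ be the finite group generated by $c$ and the images of the $\phi_i$. Embed $F$ in $E\wr C_m$ by
\[
\phi(u)=(\phi_1(u),\ldots,\phi_5(u),1,\ldots,1),
\]
and put $x_0=(1,\ldots,1,c)\sigma$. By Lemma~\ref{lem:wreath}, the order of $\phi(u)x_0$ is $m\cdot\ord f(u)$. Take for $x$ the image of $x_0$ under the embedding of $E\wr C_m$ in $\Ha$ given by Corollary~\ref{cor:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U,V\subseteq\Ha$ be finite and disjoint. Corollary~\ref{cor:orders}, applied to $F=\langle U\cup V\rangle$, gives an $x\in\Ha$ such that $u^{-1}x$ has order $m$ for $u\in U$ and order $2m$ for $u\in F\setminus U$. None of these elements is trivial, so $x\notin F$. Moreover, $x$ is adjacent to all of $U$ and to none of $V$. Fact~\ref{fact:rado} completes the proof.
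\end{proof}

\section{The Cayley graph for order four}

We now prove Theorem~\ref{thm:four}. Throughout this section, $F=A_5$. The proof of the following lemma is modelled on the Thompson--Wielandt argument for amalgams of finite groups \cite{Tho}.

\begin{lemma}\label{lem:amalgam}
Let $\phi,\psi$ be homomorphisms from $F$ to a finite group $E$. Put
\[
c_u=\phi(u)\psi(u),\qquad C=\langle c_u:u\in F\rangle,\qquad P=\langle\phi(F),\psi(F)\rangle.
\]
If some $s\in E$ satisfies $sc_us^{-1}=c_u^{-1}$ for all $u\in F$, then $C=P$.
\end{lemma}

\begin{proof}
Take a counterexample with $|E|$ minimal. Then $E=\langle P,s\rangle$. Also $C$ contains no nontrivial normal subgroup of $E$, since we could factor it out.

We first describe the action of $P$ on $P/C$. Write $[u]=\phi(u)C$. Since $\psi(u)\phi(u)=(c_{u^{-1}})^{-1}\in C$, we also have $[u]=\psi(u)^{-1}C$. Thus
\[
\phi(v)[u]=[vu],\qquad \psi(v)[u]=[uv^{-1}],\qquad c_v[u]=[vuv^{-1}].
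\]
By the first two formulas, every coset in $P/C$ has the form $[u]$. By the third, the subgroup $\phi^{-1}(C)$ is normal in $F$. It is proper because $C\neq P$, so it is trivial, and $u\mapsto[u]$ is a bijection. As $F\times F$ acts faithfully on $F$ by left and right translations, we obtain a homomorphism $\pi\colon P\to F\times F$ with $\pi(\phi(u))=(u,1)$ and $\pi(\psi(u))=(1,u)$. Its kernel $K$ fixes $[1]$, and so lies in $C$.

Restricting $\pi$ gives a homomorphism $\alpha\colon C\to F$ with kernel $K$ and $\alpha(c_u)=u$. The homomorphism $\beta\colon C\to F$ defined by $\beta(c)=\alpha(scs^{-1})$ satisfies $\beta(c_u)=u^{-1}$. Inversion is not an endomorphism of $F$, so $\beta$ does not factor through $\alpha$. Hence the normal subgroup $\beta(K)$ of $F$ is nontrivial, and $\beta(K)=F$.

Next we show that $K$ is a direct factor of $C$. The simple subnormal subgroups of $C$, including those of prime order, generate a nontrivial subgroup $N$ normalized by $s$. If $N\leq K$, then they are exactly the simple subnormal subgroups of $K$. In that case $N$ is characteristic in $K$, hence normal in $P$, hence normal in $E$, which is impossible. So there is a chain $S=S_0\trianglelefteq\cdots\trianglelefteq S_l=C$ with $S$ simple and $S\not\leq K$. Since $\alpha(S)$ is a nontrivial subnormal subgroup of $F$, the map $\alpha$ restricts to an isomorphism $S\to F$. Suppose that $S\trianglelefteq S_i$. Then $S_i=S\times(S_i\cap K)$, so $S$ is the derived subgroup of the centralizer of $S_i\cap K$ in $S_i$. For $i<l$ this gives $S\trianglelefteq S_{i+1}$. By induction, $C=S\times K$.

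Let $Z$ be the centralizer of $K$ in $P$. Then $\pi(Z)$ is normal in $F\times F$ and contains the diagonal $\pi(S)$, so it is all of $F\times F$. Thus $P=KZ$. The group $\beta(C\cap Z)$ centralizes $\beta(K)=F$, and so is trivial. Consequently, the rule $\gamma(kz)=\beta(k)$, for $k\in K$ and $z\in Z$, defines a homomorphism $\gamma\colon P\to F$. It agrees with $\beta$ on $K$ and on $S$, hence on $C$. The endomorphisms $\gamma_0=\gamma\phi$ and $\gamma_1=\gamma\psi$ of $F$ therefore satisfy
\[
\gamma_0(u)\gamma_1(u)=u^{-1}\qquad(u\in F).
\]

Neither is trivial, as inversion is not an endomorphism, so both are automorphisms. Replacing $u$ by $u^{-1}$ and inverting gives $\gamma_1(u)\gamma_0(u)=u^{-1}$. Hence $\gamma_0(u)$ and $\gamma_1(u)$ commute with each other and with $u$. If $u$ is a $3$-cycle, its centralizer in $A_5$ is $\langle u\rangle$, which forces $\gamma_0(u)=\gamma_1(u)=u$. The $3$-cycles generate $A_5$, so $\gamma_0$ and $\gamma_1$ are the identity. But then $u^3=1$ for every $u\in A_5$, a contradiction.
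\end{proof}

We apply the lemma to two solutions of the same equations at once. This is a form of the doubling argument used by Wise for lattices in products of trees \cite{WisT}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Choose a subgroup $F\times\langle z\rangle$ of $\Ha$ with $z$ of order $3$. Suppose that $\Cay(\Ha,\Ha_4)$ is the random graph. By Fact~\ref{fact:rado}, there is an $x\in\Ha$ such that, for $h\in F\times\langle z\rangle$,
\begin{equation}\label{eq:four}
\ord(hx)=4\quad\Longleftrightarrow\quad h\in F\cup Fz\cup\{z^2\}.
\end{equation}
For $u\in F$, the element $uxz$ is conjugate to $uzx$, so $(ux)^4=(uxz)^4=1$. In the locally finite group $\Ha\times\Ha$, put $g=(x,xz)$ and $u_i=g^i(u,u)g^{-i}$. Then $g^4=1$ and $u_0u_1u_2u_3=1$, so conjugation by $g^2$ inverts each $u_0u_1$. By Lemma~\ref{lem:amalgam}, the group $C=\langle u_0u_1:u\in F\rangle$ contains every $u_0$ and $u_1$. Since $g^2$ normalizes $C$, it contains every $u_i$. It follows that $g$ normalizes $C$.

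Because $z$ centralizes $F$, both coordinates of $u_0u_1$ are equal to $uxux^{-1}$. Thus
\[
C=\{(d,d):d\in D\},\qquad\text{where } D=\langle uxux^{-1}:u\in F\rangle,
\]
and $F\leq D$. As $g$ normalizes $C$, the elements $x$ and $xz$ normalize $D$ and induce the same automorphism of it. So $z$ centralizes $D$, and $t=z^2x$ also induces this automorphism. Since $t^4=1$ by \eqref{eq:four}, for every $u\in F$ we get
\[
(ut)^2=uxux^{-1}\,t^2,\qquad (ut)^4=(ux)^4x^{-4}t^4=1.
\]
For $u\neq 1$, the order of $ut$ is not $4$, again by \eqref{eq:four}. Hence $(ut)^2=1$, that is, $uxux^{-1}=t^{-2}$. This makes $D$ cyclic, although it contains $A_5$.
\end{proof}

The number five in Theorem~\ref{thm:five} is therefore optimal as well, since four factors would give Corollary~\ref{cor:orders} for $m=4$.

\end{document}
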